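\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{A short proof of the first-order length conjecture for twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panitch and Romo proved the \textit{length conjecture} to first order for the twist knots $\K_p$ with $p\geq 6$.
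We give a short proof, valid for $p\geq4$, in which both sides are reduced to the same two elementary functions of one variable.
It uses no computer algebra and no earlier result on the asymptotics of colored Jones polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

According to the volume conjecture \cite{Kas,MM}, the colored Jones polynomial $J_n(\K;q)$ of a hyperbolic knot, normalized and evaluated at $q=e^{2\pi i/n}$, grows at a rate given by the volume of $S^3\setminus\K$.
The corrections in $\hbar=2\pi i/n$ are expected to come from a \emph{state integral} attached to an ideal triangulation \cite{DG}.

The \emph{length conjecture} of Agarwal, Gang, Lee and Romo \cite{AGLR} describes the effect of adding a second link $K$ of color $2$.
It predicts that $J_{n,2}(\K\cup K)/J_n(\K)$ has the same expansion as the normalized state integral with the $3$d quantum trace \cite{PP,GY} of $K$ inserted.
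After the figure-eight knot was treated in \cite{AGLR}, Panitch and Romo \cite{PR} established the first order for the twist knots $\K_p$ with $p\geq6$.
Their link $K_b^l$ consists of $l\leq 2p$ parallel copies of a circle around the twist region.
Their state integral comes from a triangulation $\T$ of the Whitehead link complement by the Dehn filling formula of \cite{GRY}.

Two steps of that proof are heavy.
The Jones asymptotics are obtained by adapting the long analysis of Chen and Zhu \cite{CZ1,CZ2}, which works at $q=e^{2\pi i/(n+1/m)}$ and then lets $m\to\infty$.
The resulting Feynman expansion in two variables is then compared, using Maple, with one in five variables.
We replace both steps and prove the following statement, which contains \cite[Theorem 1.1]{PR}.

\begin{thm}[See Theorem~\ref{thm:final}]\label{thm:intro}
Let $p\geq4$ and $l\geq0$ be integers. Put $r=4p-1$ and $u(\tau)=(2\cos2\pi\tau)^l$, and let $\tau_0$ be the unique solution with $|\tau|\leq1/6$ of
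\[
\log\cot\Big(\frac\pi4+\frac{\pi\tau}2\Big)+\pi i(r\tau+2)=0 .
\]
Then the ratio $J_{n,2}(\K_p\cup K_b^l;q)/J_n(\K_p;q)$ at $q=e^{2\pi i/n}$, and the normalized expansion at the geometric saddle point of the Dehn-filled state integral with insertion $\Tr_\T(K_b^l)$, are both equal to
\begin{equation}\label{eq:answer}
\left[\,u+\frac{\hbar}{4\pi^2}\,\frac{\cos\pi\tau}{\sin^22\pi\tau}\,
\frac{d}{d\tau}\left(\frac{u'\,\sin^22\pi\tau}{r\cos\pi\tau+i}\right)\right]_{\tau=\tau_0}+O(\hbar^2).
\end{equation}
\end{thm}

The proof rests on two observations.
First, on each side the insertion depends on a single variable $\tau$.
The first-order term is then determined by two functions of $\tau$, a potential and a density (Lemma~\ref{lem:reduce}).
The largest computation needed to find them is a tridiagonal $3\times3$ determinant.
Second, at the root of unity itself the Jones polynomial can be written as a sum over a triangle, with a summand that is symmetric and is comparatively small along the whole boundary (Proposition~\ref{prop:exact}).
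The residue theorem turns this sum into integrals over two flat triangles, which already pass through the saddle points.

Apart from the definitions, we quote the Habiro--Masbaum formula for twist knots without insertions, Jackson's $q$-hypergeometric transformation, the basic properties of the quantum dilogarithm, and Laplace's method.

Several ingredients have precedents.
The quotient of factorials in Proposition~\ref{prop:exact} occurs, together with l'H\^opital's rule, in Zheng's work on Whitehead doubles \cite{Zh}.
Our deformation of the colors is modeled on J.~Murakami's use of ADO invariants to obtain sums of this kind for double twist knots \cite{Mu}.
Interpolating factorials by the quantum dilogarithm and passing from sums to integrals follows \cite{Kas,AH,Oh}.
The potential $\Psi$ below, and its concavity on horizontal lines, appear in Fang's study of twist knots at $q=e^{2\pi i/(n+1/2)}$ \cite{Fa}, where the Habiro--Masbaum sum is treated by Poisson summation and a curved contour.
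The quantum trace calculation in Section~\ref{sec:trace} is that of \cite{PR}, with its scalars made explicit.

\subsection*{Organization of the paper}
Section~\ref{sec:setup} defines the two sides of the conjecture.
Section~\ref{sec:jones} turns the colored Jones polynomial into an integral, and Section~\ref{sec:state} puts the state integral and its insertion in a convenient form.
The two are expanded and compared in Section~\ref{sec:proof}.
Standard facts on dilogarithms and Feynman diagrams are recalled in the appendices.

\section{The two sides of the length conjecture}\label{sec:setup}

This section records the definitions of \cite{PR} that enter the theorem.
From now on $p\geq4$ and $r=4p-1$. Logarithms, dilogarithms and square roots are principal.

\subsection{Colored Jones polynomials}
The twist knot $\K_p$ consists of a clasp and $p$ full twists on two antiparallel strands, with the sign convention of \cite{Mas}.
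The curve $K_b$ is the unknot encircling these two strands, and both curves have framing zero.
For a polynomial $f(z)$, let $J(f)$ be the Kauffman bracket, with $A^4=q$, of $\K_p$ in the $n$-dimensional color together with $K_b$ cabled by $f$.
We normalize it by dividing by the bracket of the unknot in that color.
The Jones ratio of Theorem~\ref{thm:intro} is $J(z^l)/J(1)$.

Write $\{k\}=q^{k/2}-q^{-k/2}$ and $\{k\}!=\{1\}\cdots\{k\}$.
The Habiro--Masbaum formula \cite[Theorem 5.1]{Mas}, which holds for every integer $p$, is
\begin{equation}\label{eq:HM}
\begin{gathered}
J(1)=\sum_{j=0}^{n-1}\beta_j\sum_{k=0}^j\frac{(-1)^k\{2k+1\}}{\{j+k+1\}!\,\{j-k\}!}\,q^{pk(k+1)},\\
\beta_j=q^{j(j+3)/4}\prod_{d=1}^j\{d\}\{n+d\}\{n-d\}.
\end{gathered}
\end{equation}

\subsection{The Dehn-filled state integral}\label{sec:defstate}
Let $\T$ be the triangulation of the Whitehead link complement by four tetrahedra in \cite[\S3.2]{PR}.
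The state integral of $\K_p$ is the one in \cite[\S5.2]{PR}, with filling parameters $(\mathfrak p,\mathfrak q,\mathfrak s)=(-1,p,1)$.
Up to a constant factor it is
\begin{equation}\label{eq:Z}
Z(\mathcal O)=\int\mathcal O\,\sinh\Big(\frac{X-\pi i}{p}\Big)\,e^{Q/\hbar}\prod_{j=1}^4\psi_\hbar(Y_j)\;dX\,dY,
\end{equation}
where $\psi_\hbar$ is the quantum dilogarithm and, with $c=\pi i-\hbar/2$,
\[
Q=2X(Y_1+Y_2+c)-\frac{(X-\pi i)^2}{p}+Y_4(Y_1+Y_2+Y_3+2c)-Y_2(Y_1+Y_3+c)-\frac{Y_2^2}2 .
\]
The ratio $Z(\mathcal O)/Z(1)$ is a formal power series in $\hbar$.
It is defined by Feynman expansion (Appendix~\ref{app:feynman}) at the \emph{geometric saddle point}, the critical point with $-\pi<\im Y_j<0$ for all $j$.
A Laurent polynomial in $A^2$ and the quantized shapes $(\hat z_1'')^2,(\hat z_2'')^2$ is inserted by setting $A^2=e^{\hbar/2}$ and $(\hat z_j'')^2=e^{Y_j}$.

We need two features of $\T$.
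One of its edges gives the relation $\hat z_1''\hat z_2''\hat z_3''\hat z_4''=-A^2$.
The curve $K_b$ is the longitude of the filled cusp, framed by the cusp torus.
It crosses the tetrahedra $1,3,2,4$ in this order and cuts off the corner $z_j''$ of each cusp triangle, alternately on its right and on its left.

\subsection{$3$d quantum trace map}
We use the map of \cite{PP,PP2}, normalized as in \cite[\S2.4]{PR}.
It cuts the manifold into \emph{face suspensions}.
Each is the union of the cones on a face from the barycenters of the two adjacent tetrahedra, called top and bottom.
Its boundary consists of six \emph{edge cones}, each carrying a variable and a marking that runs from the edge to the barycenter.
The trace of a link is the sum, over states $\pm1$ at the cut points, of the product of the contributions of the suspensions.
An edge cone lies in two suspensions, and the product of its two variables is the square-root shape $\hat z$, $\hat z'$ or $\hat z''$ of its edge.

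Suppose that the edges $a,b$ of a face meet at a vertex.
Their top variables $a_1,b_1$ commute with their bottom variables $a_2,b_2$, and we name the edges so that $a_2b_2=Ab_2a_2$.
Put $[a_2b_2]=A^{-1/2}a_2b_2$.
Near this vertex the contributions obey three rules.
\begin{itemize}
\item[(T1)] A strand may be cut on a marking. One sums over $\mu=\pm1$ with weight $(-A^2)^{\mu/2}$, giving the state $\mu$ to the end nearer the barycenter and $-\mu$ to the other end.
\item[(T2)] An arc from $b_1$ to $b_2$ multiplies on the right, by $(b_1b_2)^\mu$ if both its states are $\mu$ and by zero if they differ. The same holds for $a$.
\item[(T3)] An arc from $a_2$ to $b_2$ multiplies on the left. The factor is $\big({-(-A^2)^{-1/2}}[a_2b_2]\big)^\mu$ if both states are $\mu$. It is zero for one fixed choice of unequal states, the \emph{bad arc}.
\end{itemize}

\section{Colored Jones polynomials with insertions}\label{sec:jones}

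In this section we find an exact formula for $J(f)$ at $q=e^{2\pi i/n}$ and convert it into an integral.
Put $u(\tau)=f(2\cos2\pi\tau)$ and $\sn{k}=2\sin(\pi k/n)$.
Let $S$ be the holomorphic factorial of Appendix~\ref{app:dilog}, so that $S(k)=\sn kS(k-1)$.
To complex numbers $m,k$ we attach the rescaled variables
\[
x=\frac{m+1/2}{n},\qquad s=\frac{k+1/2}{n},\qquad \tau=s-\frac12,
\]
and we define
\[
F(m,k)=u(\tau)\,\sin(2\pi\tau)\,e^{\pi inr\tau^2/2}\,\frac{S(k)}{S(m)^2\,S(k-m)^2}.
\]
The symbol $\doteq$ denotes equality up to a nonzero factor that does not depend on $f$.
Such factors cancel in $J(f)/J(1)$.

\subsection{Computation at the root of unity}

\begin{prop}\label{prop:exact}
At $q=e^{2\pi i/n}$,
\[
J(f)\doteq\sum_{0\leq m\leq k\leq n-1}\frac{\partial F}{\partial k}(m,k).
\]
\end{prop}

\begin{proof}
First let $q$ be generic, and put $z_k=-q^{k+1/2}-q^{-k-1/2}$.
Fuse the two twisted strands.
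On the channel of dimension $2k+1$, a full twist acts by $q^{k(k+1)}$ and $K_b$ acts by $z_k$.
Hence $J(f)=\sum_{k<n}c_k\,q^{pk(k+1)}f(z_k)$, where the $c_k$ are independent of $p$ and $f$.
The numbers $q^{k(k+1)}$ are distinct and \eqref{eq:HM} holds for all $p$, so the $c_k$ can be read from \eqref{eq:HM}.
Since $z_k-z_d=-\{k-d\}\{k+d+1\}$, the fraction in \eqref{eq:HM} is $\prod_{0\leq d\leq j,\,d\neq k}(z_k-z_d)^{-1}$.
The inner sums are therefore divided differences:
\begin{equation}\label{eq:dd}
J(f)=\sum_{j=0}^{n-1}\beta_j\;g[z_0,\dots,z_j]\qquad\text{whenever } g(z_k)=q^{pk(k+1)}f(z_k)\text{ for }0\leq k<n.
\end{equation}

Take $q=e^{2\pi i/\nu}$ with $\nu>n$ irrational, and put $t_k=(k+\frac12)/\nu-\frac12$.
Then $z_k=2\cos2\pi t_k$, and $q^{pk(k+1)}$ is a constant of modulus one times $e^{2\pi i\nu pt_k^2}$.
An even holomorphic function of $\tau$ on $|\re\tau|<1/2$ is a holomorphic function of $2\cos2\pi\tau$ on $\mathbb C\setminus(-\infty,-2]$.
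Divided differences of holomorphic functions are continuous in the function and in the nodes, even when nodes collide.
So we may let $\nu\to n$.
Up to a constant factor, \eqref{eq:dd} then holds at $q=e^{2\pi i/n}$ with $g(2\cos2\pi\tau)=e^{2\pi inp\tau^2}u(\tau)$.

At this root of unity $\{k\}=i\sn k$, $z_k=z_{n-1-k}$ and $\beta_{n-2-d}/\beta_{n-1-d}=iq^{d/2}/\sn{d+1}^3$.
Put $j=n-1-m$ and use continuity again, this time to separate the nodes:
\[
J(f)\doteq\lim_{\eps\to0}\sum_{m=0}^{n-1}g[z_{m+\eps},\dots,z_{n-1+\eps}]\prod_{d=0}^{m-1}\frac{i\,q^{(d-\eps)/2}}{\sn{d+1}^2\sn{d+1+\eps}} .
\]
We have $z_{k+\eps}-z_{d+\eps}=\sn{k-d}\sn{k+d+1+2\eps}$.
By the identity $\prod_{d=0}^{n-1}\sn{t+d}=2\sin\pi t$, the product of these differences over all $d\neq k$ in $\{0,\dots,n-1\}$ is $(-1)^n2n\sin(2\pi\eps)/\sn{2k+1+2\eps}$.
Expanding the divided differences gives
\begin{gather*}
J(f)\doteq\lim_{\eps\to0}\frac1\eps\sum_{k=0}^{n-1}g(z_{k+\eps})\,\sn{2k+1+2\eps}\,P_k,\\
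P_k=\sum_{m=0}^k\prod_{d=0}^{m-1}\frac{i\,q^{(d-\eps)/2}\sn{k-d}\sn{k+d+1+2\eps}}{\sn{d+1}^2\sn{d+1+\eps}} .
\end{gather*}

Write $(t)_m=\prod_{d=0}^{m-1}(1-tq^d)$.
The terminating case of Jackson's transformation \cite[(1.5.4)]{GR} is the identity of rational functions
\[
(q^{-k}t)_k\sum_{m=0}^k\frac{(q^{-k})_m(c/b)_m}{(q)_m(c)_m(q^{-k}t)_m}\,q^{m(m-1)/2}(-bt)^m
=\sum_{m=0}^k\frac{(q^{-k})_m(b)_m}{(q)_m(c)_m}\,t^m .
\]
Take $b=q^{-k-2\eps}$, $c=q$ and $t=q^{k+1+\eps}$.
Since $1-q^d=-iq^{d/2}\sn d$, it becomes
\[
(q^{1+\eps})_k\,P_k=\sum_{m=0}^k\prod_{d=0}^{m-1}\frac{\sn{k-d}\sn{k-d+2\eps}}{\sn{d+1}^2}
=\sum_{m=0}^k\frac{S(0)^2\,S(k+\eps)^2}{S(m)^2\,S(k+\eps-m)^2}+O(\eps^2).
\]
The last step uses $\sn{d}\sn{d+2\eps}=\sn{d+\eps}^2-\sn\eps^2$.
Finally, $E(k)=e^{\pi in\tau^2/2}S(k)$ satisfies $E(k)=(1-q^k)E(k-1)$, so $(q^{1+\eps})_k=E(k+\eps)/E(\eps)$.
As $\sn{2k+1}=-2\sin2\pi\tau$, we obtain
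\[
J(f)\doteq\lim_{\eps\to0}\frac1\eps\sum_{0\leq m\leq k\leq n-1}F(m,k+\eps).
\]
The limit exists, so the sum vanishes at $\eps=0$ and the limit is its derivative.
\end{proof}

\subsection{The saddle point}
Let $\Lambda$ be the Lobachevsky function of Appendix~\ref{app:dilog}, and put
\[
D(x,s)=2\Lambda(x)+2\Lambda(s-x)-\Lambda(s).
\]
By \eqref{eq:S}, locally uniformly on $0<\re x<\re s<1$,
\begin{equation}\label{eq:F}
F(m,k)=u(\tau)\,\frac{\sin2\pi\tau}{2\sin\pi(s-x)}\;e^{n\left(D(x,s)+\pi ir\tau^2/2\right)}\,\big(1+O(1/n)\big).
\end{equation}
The last factor is holomorphic and independent of $f$.
The sine in the denominator arises because $k-m+\frac12=n(s-x+\frac1{2n})$.

The function $D$ is symmetric about $x=s/2$. For $|\re\tau|<1/2$ and $s=\frac12+\tau$ define
\[
\phi(\tau)=D(s/2,s),\qquad \Psi(\tau)=\phi(\tau)+\frac{\pi ir}2\tau^2+2\pi i\tau .
\]
Differentiation gives
\begin{equation}\label{eq:phi}
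\phi'(\tau)=\log\cot\Big(\frac\pi4+\frac{\pi\tau}2\Big),\qquad
\phi''(\tau)=-\frac{\pi}{\cos\pi\tau},\qquad
\Psi''(\tau)=\pi ir-\frac\pi{\cos\pi\tau}.
\end{equation}
Thus $\phi$ is even and $\re\Psi''<0$.
In particular, \emph{$\re\Psi$ is strictly concave on horizontal lines}.

\begin{lem}\label{lem:saddle}
The function $\Psi$ has exactly one critical point $\tau_0$ with $|\tau_0|\leq1/6$.
Its imaginary part $\sigma$ is positive, and
\[
\frac16+\frac{\pi r\sigma}2<0.46<\re\Psi(\tau_0).
\]
\end{lem}

\begin{proof}
Critical points are fixed points of $\tau\mapsto(i\phi'(\tau)/\pi-2)/r$.
On the disk $|\tau|\leq1/6$ we have $|\phi''|\leq2\pi/\sqrt3<6\pi/5$, and so $|\phi'|\leq\pi/5$.
Since $r\geq15$, the map is a contraction of this disk into $\{|\tau|<0.15,\ \re\tau<0\}$.
This gives $\tau_0$.

The cotangent in \eqref{eq:phi} has modulus greater than $1$ when $\re\tau<0$.
Hence $\pi r\sigma=\re\phi'(\tau_0)$ is positive, and it is at most $\frac{6\pi}5\cdot0.15<0.57$.
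This proves the left inequality and shows that $2\pi\sigma<0.08$.
By \eqref{eq:phi}, $\phi(it)$ is real, even and convex for real $t$.
Concavity and \eqref{eq:Lreal} now give
\[
\re\Psi(\tau_0)\geq\re\Psi(i\sigma)\geq\phi(0)-2\pi\sigma=4\Lambda(1/4)-2\pi\sigma>0.54-0.08.\qedhere
\]
\end{proof}

\subsection{Asymptotics}
On the sides $x=0$ and $x=s$ of the real triangle $0\leq x\leq s\leq1$ we have $D=\Lambda(s)$, and on the side $s=1$ we have $D=0$.
By \eqref{eq:Lreal} we can fix $0<\delta<1/12$ such that $D<1/6$ on the \emph{collar}
\[
0\leq\min(x,\,s-x,\,1-s)\leq2\delta .
\]
Let $\Delta$ be the smaller triangle on which this minimum is at least $\delta$.
For each choice of sign consider the flat contour
\[
s=\tfrac12\pm\tau,\qquad x=\tfrac s2+t,\qquad \im\tau=\sigma,\qquad t\in\mathbb R,\qquad(\re x,\re s)\in\Delta,
\]
and on it the function $\Theta_\pm(\tau,t)=D(x,s)+\frac{\pi ir}2\tau^2+2\pi i\tau$.

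\begin{prop}\label{prop:integral}
As $n\to\infty$, we have $J(f)\doteq I_+(u)+I_-(u)+O(e^{0.46n})$, where
\[
I_\pm(u)=\iint u(\tau)\,\frac{\sin2\pi\tau}{2\sin\pi(s-x)}\;e^{n\Theta_\pm(\tau,t)}\,\big(1+O(1/n)\big)\,dt\,d\tau .
\]
The factor $1+O(1/n)$ is holomorphic near the contour and independent of $f$.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is at most a power of $n$ times $e^{n(1/6+\pi r\sigma/2)}$.
By Lemma~\ref{lem:saddle}, it is then $O(e^{0.46n})$.
Put $N=\lfloor\delta n\rfloor$ and $\alpha=N-\frac12$.
By \eqref{eq:Sint}, a term of the sum in Proposition~\ref{prop:exact} is at most a power of $n$ times $e^{nD(m/n,k/n)}$.
Terms in the collar are therefore negligible, and we keep only those with $N\leq m\leq k-N$ and $2N\leq k\leq n-1-N$.

\emph{Step 1: the sum over $m$.}
Fix such an integer $k$.
The residue theorem with kernel $\pi\cot\pi m$ gives the Abel--Plana formula
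\[
\sum_{m=N}^{k-N}\partial_kF-\int_\alpha^{k-\alpha}\partial_kF\,dm=\sum_\pm\int_{\Gamma_\pm}\frac{\partial_kF}{e^{\mp2\pi im}-1}\,dm .
\]
Here $\Gamma_\pm$ runs from $\alpha$ to $k-\alpha$ along three sides of a rectangle reaching $\im m=\pm n/\delta$.
Its vertical sides have half-integral real part, so $|e^{\mp2\pi im}-1|^{-1}=O(e^{-2\pi n|\im x|})$ on all of $\Gamma_\pm$.
By \eqref{eq:F} and Cauchy's estimate on a unit disk about $k$, we have $\partial_kF=O(e^{n\re D})$ there.
For large $n$, both $\re x$ and $s-\re x$ lie in $[\delta/2,1-\delta/2]$, so \eqref{eq:Lcx} gives
\[
\re D(x,s)-2\pi|\im x|\leq D(\re x,s)-2\pi\delta|\im x| .
\]
This is less than $1/6$ on the vertical sides, which lie over the collar, and less than $5/6-2\pi$ on the horizontal sides.
Hence the integrals over $\Gamma_\pm$ are negligible.
So is $F(k-\alpha,k)$.
Up to a negligible error, the sum over $m$ is thus $G'(k)$, where $G$ is the holomorphic function
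\[
G(k)=\int_\alpha^{k-\alpha}F(m,k)\,dm .
\]

\emph{Step 2: the sum over $k$.}
By the residue theorem again,
\[
\sum_{k=2N}^{n-1-N}G'(k)=\frac{\pi}{2i}\oint\frac{G(k)}{\sin^2\pi k}\,dk ,
\]
taken around the rectangle $2N-\frac12\leq\re k\leq n-N-\frac12$, $|\im k|\leq n\sigma$.
On this contour $\sin^{-2}\pi k=O(e^{-2\pi n|\im s|})$.
We compute $G(k)$ along the path that goes vertically from $\alpha$ to height $\frac12\im k$, then horizontally, then vertically to $k-\alpha$.
Then $\im x$ always lies between $0$ and $\im s$, so \eqref{eq:Lcx} gives $\re D(x,s)\leq D(\re x,\re s)+\frac{3\pi}2|\im s|$.
Also $\re(\pi ir\tau^2/2)\leq\pi r\sigma/2$.
The integrand $F/\sin^2\pi k$ is therefore negligible wherever $(\re x,\re s)$ lies in the collar.
This disposes of all the vertical pieces, in either variable.

What remains is the part over $\Delta$ with $\im s=\pm\sigma$ and $\im x=\pm\sigma/2$.
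On the lower sheet replace $\tau$ by $-\tau$.
On both sheets we then have
\[
\sin^{-2}\pi k=4(-1)^ne^{2\pi in\tau}\big(1+O(e^{-2\pi n\sigma})\big).
\]
The two sheets are traversed in opposite directions.
This sign is cancelled by the odd factor $\sin2\pi\tau$ in \eqref{eq:F}, since $u$ is even.
The result is $I_+(u)+I_-(u)$ times a constant of modulus $2\pi n^2$.
\end{proof}

\section{The state integral with insertions}\label{sec:state}

In this section we show that the insertion in \eqref{eq:Z} is also $(2\cos2\pi\tau)^l$, for a suitable coordinate $\tau$.

\subsection{The quantum trace of the cables of $K_b$}\label{sec:trace}
The following is \cite[Proposition 5.1]{PR}. We include a proof for completeness.

\begin{prop}\label{prop:trace}
Put $\lambda=-A^{-2}(\hat z_1''\hat z_2'')^2$. Then $\Tr_\T(K_b^l)=(\lambda+\lambda^{-1})^l$.
\end{prop}

\begin{proof}
The $l$ strands cross four suspensions in parallel.
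In each one, take the tetrahedron being left as the top.
The strands run from $b_1$ to $a_2$ on leaving tetrahedron $1$ or $2$, and from $a_1$ to $b_2$ on leaving $3$ or $4$.
At a cut point, let $\eta$ be the state if the point lies in tetrahedron $1$ or $2$, and minus the state otherwise.

Use (T1) to cut every strand on $b_2$ in the first case and on $a_2$ in the second.
Suppose that a strand enters with sign $\eta$ and leaves with sign $\eta'$.
By (T2), its arc from $a_2$ to $b_2$ must have states $(-\eta',-\eta)$ in the first case and $(\eta,\eta')$ in the second.
If $\eta'=-\eta$, both pairs equal $(\eta,-\eta)$.
So (T3) forbids the same change of sign in all four suspensions, and $\eta$ is constant along each closed strand.

Let $\kappa$ be the sum of these $l$ signs.
Since $[a_2b_2]^\kappa=A^{-\kappa^2/2}a_2^\kappa b_2^\kappa=A^{\kappa^2/2}b_2^\kappa a_2^\kappa$, the two kinds of suspension contribute
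\begin{align*}
(-1)^\kappa[a_2b_2]^{-\kappa}(b_1b_2)^\kappa&=(-1)^\kappa A^{-\kappa^2/2}\,b_1^\kappa a_2^{-\kappa},\\
(-1)^\kappa[a_2b_2]^{\kappa}(a_1a_2)^{-\kappa}&=(-1)^\kappa A^{\kappa^2/2}\,b_2^\kappa a_1^{-\kappa}.
\end{align*}
Each kind occurs twice, so the scalars cancel.
The product is $(\hat z_1''\hat z_2'')^\kappa(\hat z_3''\hat z_4'')^{-\kappa}$, which is $\lambda^\kappa$ by the edge relation.
Summing over the $l$ signs gives the claim.
\end{proof}

\subsection{Adapted coordinates for the state integral}
In \eqref{eq:Z}, replace $Y_1$ by $Y_1+\hbar/2$.
This does not affect the expansion (Appendix~\ref{app:feynman}).
Then use
\[
V=Y_1+Y_2+\pi i=2\pi i\tau
\]
as a coordinate in place of $Y_1$.
The element $\lambda$ becomes $e^V$, so the insertion is $u(\tau)=(2\cos2\pi\tau)^l$.
By \eqref{eq:psi}, the rest of the integrand is $h\,e^{\W/\hbar}(1+O(\hbar))$, where
\begin{equation}\label{eq:W}
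\begin{aligned}
\W&=2XV-\frac{(X-\pi i)^2}p+Y_4(V+Y_3+\pi i)-Y_2(V+Y_3)+\frac{Y_2^2}2+\sum_{j=1}^4\Li_2(e^{-Y_j}),\\
h&=\sinh\Big(\frac{X-\pi i}p\Big)\,e^{-Y_4/2}\prod_{j=2}^4(1-e^{-Y_j})^{-1/2}.
\end{aligned}
\end{equation}

There is at most one critical point in the convex domain $-\pi<\im Y_j<0$.
Indeed, in the coordinates $(X,Y_1,\dots,Y_4)$ the Hessian $H$ of $\W$ is a real symmetric matrix plus the diagonal entries $1/(e^{Y_j}-1)$, whose imaginary parts are positive.
If two critical points differ by $v$, then $\im(\bar v^{T}Hv)$ integrates to zero along the segment between them.
So their $Y_j$ agree, and $\partial_X\W=0$ then determines $X$.

\section{The length conjecture for twist knots}\label{sec:proof}

We now expand the integrals of Sections~\ref{sec:jones} and~\ref{sec:state}. One lemma serves for both.

\subsection{Insertions that depend on one variable}
Let $\mathbb E[u]$ be the normalized expansion \eqref{eq:feyn} for an integrand $u\,h\,e^{n\Theta}(1+O(1/n))$ in variables $(\tau,w)\in\mathbb C\times\mathbb C^d$.

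\begin{lem}\label{lem:reduce}
Suppose that $u$ depends only on $\tau$.
Let $w(\tau)$ be a holomorphic curve along which $\partial_w\Theta=0$ and the partial Hessian $H_w=\partial_w^2\Theta$ is invertible.
Along this curve define the \emph{potential} $U(\tau)=\Theta$ and the \emph{density} $\rho(\tau)=h^2/\det H_w$.
If $U'=0$ and $\rho\,U''\neq0$ at $\tau_0$, then $(\tau_0,w(\tau_0))$ is a nondegenerate critical point of $\Theta$, and there
\[
\mathbb E[u]=\left[u-\frac1{2n\rho}\left(\frac{\rho\,u'}{U''}\right)'\,\right]_{\tau=\tau_0}+O(n^{-2}).
\]
\end{lem}

\begin{proof}
Along the curve $\nabla\Theta=(U',0)$.
Differentiating shows that the full Hessian $H$ sends $(1,w')$ to $(U'',0)$.
Hence $\det H=U''\det H_w$ along the curve, and the first row of $H^{-1}$ is $(1,w')/U''$.
Only this row enters \eqref{eq:feyn}, and the sum there becomes
\[
\frac1{U''}\left(u''+u'\,\frac d{d\tau}\log\frac{\rho}{U''}\right)=\frac1\rho\left(\frac{\rho\,u'}{U''}\right)'.\qedhere
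\]
\end{proof}

The formula depends only on $U'$ and on $\rho$ up to a constant factor.
We show that on both sides
\begin{equation}\label{eq:match}
U'=\Psi',\qquad\rho\ \propto\ \frac{\sin^22\pi\tau}{\cos\pi\tau}.
\end{equation}
The conditions at $\tau_0$ then hold by \eqref{eq:phi} and Lemma~\ref{lem:saddle}.

\subsection{Expanding the state integral}\label{sec:expstate}
Take $\Theta=\W/2\pi i$ and $w=(X,Y_2,Y_3,Y_4)$, and write $L_j=\log(1-e^{-Y_j})$.
By \eqref{eq:W}, the equations $\partial_w\W=0$ are
\[
X=\pi i+pV,\quad Y_2-V-Y_3+L_2-L_1=0,\quad Y_4-Y_2+L_3=0,\quad V+Y_3+\pi i+L_4=0 .
\]
For $|\re\tau|<1/2$ put $y=e^{\pi i(\tau-1/2)}$, a point of the lower half-plane.
The last three equations are solved (compare \cite[\S6.1]{PR}) by
\[
Y_1=Y_2=\log y,\qquad Y_3=-\pi i-\log y,\qquad Y_4=\log y-\log(1+y),
\]
because then $L_3=\log(1+y)$ and $L_4=Y_3$.
Every $\im Y_j$ lies in $(-\pi,0)$.

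Along this curve $U'=\partial_V\W=2X+Y_4-Y_2+L_1=2\pi i+4\pi ip\tau+L_1-L_3$.
The difference $L_1-L_3$ vanishes at $\tau=0$, and
\[
e^{L_1-L_3}=\frac{y-1}{y(y+1)}=e^{-\pi i\tau}\cot\Big(\frac\pi4+\frac{\pi\tau}2\Big).
\]
So $L_1-L_3=\phi'-\pi i\tau$, and $U'=\Psi'$.
In particular, the point of the curve over $\tau_0$ is the geometric saddle point.

The partial Hessian of $\W$ is the direct sum of the number $-2/p$ and the matrix
\[
\begin{pmatrix}\frac{y+1}{y-1}&-1&0\\[2pt]-1&-\frac y{1+y}&1\\[2pt]0&1&-(1+y)\end{pmatrix},
\]
whose determinant is $2(1+y)$.
Also $h^2=y\sinh^2V/(1-y)$ along the curve.
Thus $\rho\propto\sinh^2V/(y^{-1}-y)$.
Since $y^{-1}-y=2i\cos\pi\tau$, this proves \eqref{eq:match}.

\subsection{Expanding the colored Jones polynomial}\label{sec:expjones}
For $I_\pm$ take $\Theta=\Theta_\pm$ and $w=t$.
As $\Theta_\pm$ is even in $t$, we can use the curve $t=0$.
As $\phi$ is even, $U=\Psi$ for both signs.
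Along the curve,
\[
H_w=-4\pi\cot\frac{\pi s}2,\qquad h=\frac{\sin2\pi\tau}{2\sin(\pi s/2)},\qquad\rho=-\frac{\sin^22\pi\tau}{8\pi\cos\pi\tau},
\]
so \eqref{eq:match} holds here too.

These are actual integrals, so we must check that $(\tau_0,0)$ dominates.
We have $\partial_t\re\Theta_\pm=2\log|\sin\pi(s-x)/\sin\pi x|$.
On the contour $x$ and $s-x$ have the same imaginary part, and therefore
\[
|\sin\pi(s-x)|^2-|\sin\pi x|^2=-\sin(\pi\re s)\,\sin2\pi t .
\]
For fixed $\tau$, the function $\re\Theta_\pm$ is thus largest exactly at $t=0$, where it equals $\re\Psi(\tau)$.
By strict concavity, $\re\Psi$ is largest on the line $\im\tau=\sigma$ exactly at $\tau_0$.
The point $(\tau_0,0)$ is interior to the contour, since $\re s\in[\frac13,\frac23]$ there.

Laplace's method now applies.
It shows that $I_\pm(u)/I_\pm(1)$ is given by Lemma~\ref{lem:reduce}.
The Hessian at $(\tau_0,0)$ is diagonal and its entries have negative real part, so the method also gives
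\begin{equation}\label{eq:lead}
I_\pm(1)\sim\frac{2\pi}n\,\frac{\sin2\pi\tau_0}{\sqrt{8\pi\cos\pi\tau_0}\,\sqrt{-\Psi''(\tau_0)}}\;e^{n\Psi(\tau_0)}
\end{equation}
for both signs.
Here we used $2\sin(\pi s/2)\sqrt{\cot(\pi s/2)}=\sqrt{2\sin\pi s}$, which holds on $0<\re s<1$ by analytic continuation from the real interval.

\subsection{A proof to first order}

\begin{thm}\label{thm:final}
Let $p\geq4$, $l\geq0$, $q=e^{2\pi i/n}$ and $\hbar=2\pi i/n$.
Then $J(1)\neq0$ for large $n$, and the two ratios
\[
\frac{J_{n,2}(\K_p\cup K_b^l;q)}{J_n(\K_p;q)}\qquad\text{and}\qquad\frac{Z(\Tr_\T(K_b^l))}{Z(1)}
\]
both have the expansion \eqref{eq:answer}.
If they are written as $\exp(W_0+\hbar W_1+\cdots)$, they have the same $e^{W_0}$ and the same $W_1$.
\end{thm}

\begin{proof}
Substituting \eqref{eq:match}, \eqref{eq:phi} and $1/n=\hbar/2\pi i$ into Lemma~\ref{lem:reduce} gives \eqref{eq:answer}.
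By Section~\ref{sec:expstate}, this is the expansion of the second ratio.
By Section~\ref{sec:expjones}, it is also the expansion of $I_+(u)/I_+(1)$ and of $I_-(u)/I_-(1)$.
By \eqref{eq:lead}, $I_+(1)/I_-(1)\to1$, so the two integrals do not cancel.
Since $\re\Psi(\tau_0)>0.46$, they are exponentially larger than the error in Proposition~\ref{prop:integral}.
Hence $J(1)\neq0$ for large $n$, and $J(z^l)/J(1)$ has the expansion \eqref{eq:answer}.
The last assertion follows because $u(\tau_0)\neq0$.
\end{proof}

The error in \eqref{eq:S} has a complete expansion in $1/n$, so Laplace's method gives one for the Jones ratio as well.
We make no claim about agreement beyond first order.

\begin{rmk}
In \cite[Theorem 6.2]{PR}, the Jones coefficients are expressed through the Chen--Zhu integrand.
Lemma~\ref{lem:reduce} handles that form too.
With $z_j=e^{Z_j}$, the insertion is $(-z_1-z_1^{-1})^l$ and
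\[
h^2\propto\frac{z_2^2\sinh^2Z_1}{(1-z_1z_2)(1-z_2/z_1)}.
\]
Modulo $2\pi i(\mathbb ZZ_1+\mathbb ZZ_2)$ and constants, the exponent is $\mathcal V/\hbar$, where
\[
\mathcal V=(p+\tfrac12)Z_1^2-\pi iZ_1+\Li_2(z_1z_2)+\Li_2(z_2/z_1)-3\Li_2(z_2).
\]
The substitution of \cite{PR} amounts to $z_1=y^2$ and $z_2=1+y-y^{-1}$. It gives
\[
1-z_2=\frac{1-y^2}y,\qquad1-z_1z_2=(1-y^2)(1+y),\qquad1-\frac{z_2}{z_1}=\frac{(1-y^2)(1-y)}{y^3}.
\]
Hence $e^{\partial_2\mathcal V}=1$, $e^{\partial_1\mathcal V}=y^{4p}\frac{y-1}{y(y+1)}=e^{\Psi'}$ and $\partial_2^2\mathcal V=2z_2^2/(1-z_2)^2$.
So $\rho\propto\sinh^2Z_1/(1-z_2)$, and we find \eqref{eq:match} once more.
\end{rmk}

\appendix

\section{Conventions on dilogarithms}\label{app:dilog}

The Lobachevsky function $\Lambda(x)=-\int_0^x\log(2\sin\pi t)\,dt$ is holomorphic on $0<\re x<1$ and continuous on $[0,1]$.
It satisfies $\Lambda(1-x)=-\Lambda(x)$, and its maximum on $[0,1]$ is at $1/6$.
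The bounds $2\sin\pi t>6t$ on $(0,\frac16)$ and $2\sin\pi t<2\pi t$ give
\begin{equation}\label{eq:Lreal}
|\Lambda|<\tfrac16\ \text{ on }[0,1],\qquad4\Lambda(\tfrac14)>1-\log\tfrac\pi2>0.54 .
\end{equation}
On the strip we have $|\im\Lambda'(x)|=|\arg\sin\pi x|\leq\pi|\frac12-\re x|$, so
\begin{equation}\label{eq:Lcx}
|\re\Lambda(x)-\Lambda(\re x)|\leq\pi\,\big|\tfrac12-\re x\big|\,|\im x| .
\end{equation}

We use Faddeev's quantum dilogarithm in two normalizations.
The one in the state integral enters only through its expansion
\begin{equation}\label{eq:psi}
\log\psi_\hbar(Y)=\hbar^{-1}\Li_2(e^{-Y})-\tfrac12\log(1-e^{-Y})+O(\hbar).
\end{equation}
Equivalently, $\log\psi_\hbar(Y+\hbar/2)=\hbar^{-1}\Li_2(e^{-Y})+O(\hbar)$.

The other is the function $\varphi$ of \cite[\S2 and Appendix A]{Oh}, which depends on $n$ and is holomorphic on $0<\re x<1$.
It satisfies
\[
e^{\varphi(x-1/2n)-\varphi(x+1/2n)}=1-e^{2\pi ix},\qquad\varphi(x)=\frac n{2\pi i}\Li_2(e^{2\pi ix})+O(1/n).
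\]
The estimate is locally uniform, and its error has a complete expansion in $1/n$.
Define $S(nx-\frac12)=\exp\big({-\varphi(x)}-\frac{\pi in}2(x^2-x+\frac16)\big)$.
Since $\frac1{2\pi i}\Li_2(e^{2\pi ix})=\Lambda(x)-\frac{\pi i}2(x^2-x+\frac16)$, the two properties become
\begin{equation}\label{eq:S}
S(k)=\sn k\,S(k-1),\qquad S(nx-\tfrac12)=e^{-n\Lambda(x)+O(1/n)} .
\end{equation}
Start at $k=\lfloor n/2\rfloor$, apply the recursion, and compare $\sum\log\sn d$ with its integral.
Together with $|\frac\pi n\cot\frac{\pi d}n|\leq1$ for $0<d<n$, this gives, uniformly for integers $0\leq k<n$,
\begin{equation}\label{eq:Sint}
\log|S(k)|=-n\Lambda(k/n)+O(\log n),\qquad S'(k)/S(k)=O(n).
\end{equation}

\section{Feynman diagram expansions}\label{app:feynman}

Let $\Theta,h,u$ be holomorphic near a nondegenerate critical point of $\Theta$ at which $h\neq0$.
Let $H$ be the Hessian of $\Theta$ and $(H^{jk})$ its inverse.
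Write $\mathbb E[u]$ for the formal Gaussian expansion of $\int u\,h\,e^{n\Theta}(1+O(1/n))$ at this point, divided by the same expansion with $u=1$.
Then
\begin{equation}\label{eq:feyn}
\mathbb E[u]=u-\frac1{2n}\sum_{j,k}H^{jk}\left(\partial_j\partial_ku+\partial_ju\;\partial_k\log\frac{h^2}{\det H}\right)+O(n^{-2}),
\end{equation}
evaluated at the critical point.
This is the usual sum of three diagrams, in which $u$ is joined to itself, to $\log h$, or to a cubic vertex carrying a loop.
The last one has been rewritten using $\partial_k\log\det H=\sum_{a,b}H^{ab}\partial_k\partial_a\partial_b\Theta$.
The factor $1+O(1/n)$ cancels to this order.

The expansion is extended linearly to insertions that depend on $1/n$.
Translating the variables by $\xi/n$ replaces $u$ by $u+\xi\cdot\nabla u/n$ and $h$ by $h\,e^{\xi\cdot\nabla\Theta}$, and these two changes cancel in \eqref{eq:feyn}.

Finally, consider an actual integral over a compact region in a translate of $\mathbb R^d$.
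Suppose that $\re\Theta$ attains its maximum only at the critical point, and that this point is interior.
Suppose also that the factor $1+O(1/n)$ is holomorphic and independent of $u$.
Then the formal expansion is a true asymptotic expansion, by Laplace's method \cite[Theorem 7.7.5]{Ho}.
For $u=1$ its leading term is $(2\pi/n)^{d/2}\,h\,e^{n\Theta}\det(-H)^{-1/2}$.

\end{document}
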